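# The holonomy algebras of hypercomplex and pseudo-hyper-Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient algebraic condition for a subalgebra of $\mathfrak{gl}(n,\mathbb H)$ to be the holonomy algebra of a torsion-free connection. No irreducibility is assumed. This characterizes the holonomy algebras of hypercomplex manifolds and of pseudo-hyper-Kähler manifolds of every signature, and the same proof covers hypersymplectic manifolds. In index 4 we deduce the complete list. It contains algebras missing from Bezvitnaya's list of candidates, and it excludes infinitely many of hers.

## 1. Introduction

### 1.1. Previous results

A subalgebra $\mathfrak g\subset\mathfrak{gl}(V)$ is a *Berger algebra* if it is spanned by the images of the maps $R:\Lambda^2V\to\mathfrak g$ satisfying the first Bianchi identity. By the Ambrose–Singer theorem, the holonomy algebra of a torsion-free connection is a Berger algebra.

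Irreducible holonomy algebras are classified [Be, MS]. For indefinite metrics one must also treat *weakly irreducible* algebras, which preserve no proper nonzero nondegenerate subspace. This has been done for Lorentzian metrics [BI, Le, G1] and for pseudo-Kähler metrics of index 2 [G2]. In the latter case Galaev found Berger algebras that are not holonomy algebras. In arbitrary signature particular families are known, for example [BT].

For pseudo-hyper-Kähler metrics the best results are those of Bezvitnaya [B1, B2]. She gave lists of Berger subalgebras of $\mathfrak{sp}(1,n+1)$ and left open whether they are holonomy algebras, expecting that they are. To my knowledge this question has remained open, and no characterization was known in higher index or for hypercomplex manifolds.

### 1.2. A criterion in every signature

Let $H=\mathbb C^2$, $\epsilon(u,h)=u_1h_2-u_2h_1$ and $\hat u=(-\bar u_2,\bar u_1)$. Let $E$ be a complex vector space with an antilinear map $j$ such that $j^2=\pm1$. On $H$ put $ju=\hat u$ if $j^2=-1$, and $ju=\bar u$ if $j^2=1$. Tensors fixed by the induced antilinear maps are called *real*.

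Let $V$ be the space of real elements of $E\otimes H$. The real endomorphisms of $E$ form a Lie algebra $\mathfrak{gl}(E)^j$ acting on $V$. It is $\mathfrak{gl}(n,\mathbb H)$ acting on $\mathbb H^n$, or $\mathfrak{gl}(n,\mathbb R)$ acting on $\mathbb R^n\oplus\mathbb R^n$.

Let $\mathfrak g\subset\mathfrak{gl}(E)^j$ be a subalgebra, with complexification $\mathfrak g_{\mathbb C}\subset\mathfrak{gl}(E)$. Its complex prolongations are
$$\mathfrak g^{(k)}=\{T\in S^{k+1}E^*\otimes E:\ T(a_1,\dots,a_k,\cdot)\in\mathfrak g_{\mathbb C}\text{ for all }a_i\in E\}.$$
We call the endomorphisms $T(a_1,\dots,a_k,\cdot)$ the *values* of $T$. Let $\mathfrak g_k$ be the span of the values of all $T\in\mathfrak g^{(k)}$, so that $\mathfrak g_{k+1}\subset\mathfrak g_k$.

A *datum* is a finite family consisting of **at most $k-1$ elements of $\mathfrak g^{(k)}$ for each $k\ge2$**.

**Theorem A.** *For a subalgebra $\mathfrak g\subset\mathfrak{gl}(E)^j$ the following are equivalent.*

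1. *$\mathfrak g\subset\mathfrak{gl}(V)$ is the holonomy algebra of a smooth torsion-free connection on a connected manifold.*
2. *The values of some datum generate the Lie algebra $\mathfrak g_{\mathbb C}$.*
3. *$\mathfrak g$ is a Berger algebra, and the values of some datum span $\mathfrak g_{\mathbb C}/[\mathfrak g_{\mathbb C},\mathfrak g_{\mathbb C}]$.*

*In (3), orders $k\le1+\dim\mathfrak g/[\mathfrak g,\mathfrak g]$ suffice. The connection in (1) can be taken real analytic. If $\mathfrak g$ consists of nilpotent endomorphisms, it can be taken polynomial and geodesically complete on $V$.*

If $\mathfrak g\subset\mathfrak{sp}(p,q)$, the connection we construct is the Levi-Civita connection of a pseudo-hyper-Kähler metric of signature $(4p,4q)$. If $\mathfrak g\subset\mathfrak{sp}(2n,\mathbb R)$, it is that of a hypersymplectic metric.

Condition (3) is a finite test: beyond Berger's condition, one matrix of linear forms must have full generic rank. In particular, every Berger subalgebra with $\dim\mathfrak g/[\mathfrak g,\mathfrak g]\le1$ is a holonomy algebra.

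### 1.3. The list in index 4

The stabilizer of an isotropic quaternionic line in $\mathfrak{sp}(1,n+1)$ is
$$\mathfrak p=(\mathbb H\oplus\mathfrak{sp}(n))\ltimes(\mathbb H^n\oplus\operatorname{Im}\mathbb H).$$
The second factor is the quaternionic Heisenberg algebra. An element $(a,A)$ acts on the left $\mathbb H$-module $\mathbb H^n$ by $v\mapsto av+Av$.

Fix an orthogonal splitting $\mathbb H^n=\mathbb H^m\oplus\mathbb H^l$. Take a subalgebra $\mathfrak k\subset\mathbb H\oplus\mathfrak{sp}(n)$, a real subspace $N\subset\mathbb H^l$ with Euclidean complement $N^\perp\subset\mathbb H^l$, and a linear map $\psi:\mathfrak k\to N^\perp$ vanishing on $[\mathfrak k,\mathfrak k]$. Put
$$\mathfrak g(\mathfrak k,N,\psi)=\{\xi+\psi(\xi):\xi\in\mathfrak k\}\oplus\mathbb H^m\oplus N\oplus\operatorname{Im}\mathbb H,\qquad L=N\oplus\psi(\mathfrak k).$$
Let $\Delta\subset\mathbb H\oplus\mathfrak{sp}(l)$ consist of the pairs $(a,\,v\mapsto-va)$ with $a$ imaginary.

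A real subspace $L\subset\mathbb H^l$ defines a pencil $\alpha,\beta:L\otimes_{\mathbb R}\mathbb C\to\mathbb H^l=\mathbb C^{2l}$, the complex-linear extensions of $v\mapsto v$ and $v\mapsto jv$. By Kronecker's theorem [Ga, Ch. XII], the pencil is a direct sum of blocks
$$K_d:\quad(\alpha,\beta)=(1,t):\mathbb C[t]_{<d}\to\mathbb C[t]_{\le d}\qquad(d\ge0)$$
and a remainder on which some linear combination of $\alpha$ and $\beta$ is surjective. Let $\mu_d$ be the multiplicity of $K_d$. Note that $\mu_0=0$ if and only if $\mathbb HL=\mathbb H^l$. Call $L$ *admissible* if $\mu_0=0$ and
$$\sum_{s\le d}s\,\mu_s\ \le\ \frac{(d-1)(d-2)(2d+3)}6\qquad\text{for all }d\ge1.\tag{1}$$

**Theorem B.** *Let $n\ge0$. Up to conjugation in $\mathrm{Sp}(1,n+1)$, the weakly irreducible holonomy algebras of pseudo-hyper-Kähler manifolds of signature $(4,4n+4)$ are exactly the following:*

- *$\mathfrak{sp}(1,n+1)$;*
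- *for $n=0$, the subalgebra $\mathfrak{sl}(2,\mathbb C)\subset\mathfrak{sp}(1,1)$, its Borel subalgebra $\mathfrak b$, and $\mathfrak u=[\mathfrak b,\mathfrak b]$;*
- *the algebras $\mathfrak g(\mathfrak k,N,\psi)$ of the four types below.*

| Type | $\mathfrak k$ | Conditions |
|---|---|---|
| (a) | in $\mathbb H\oplus\mathfrak{sp}(m)$, projecting onto $\mathbb H$ | $l=0$ |
| (b) | in $\mathbb C\oplus\mathfrak{sp}(m)$, projecting onto $\mathbb C$ | $iN=N$, $N\oplus jN=\mathbb H^l$, $\psi=0$ |
| (c) | in $\Delta\oplus\mathfrak{sp}(m)$, projecting onto $\Delta$ | $N=(\operatorname{Im}\mathbb H)^l$ |
| (d) | in $\mathfrak{sp}(m)$ | $L$ is admissible |

*The weakly irreducible Berger subalgebras are given by the same list, with admissibility replaced by $\mu_0=\mu_1=\mu_2=0$.*

For $n=0$ this realizes the candidates of [B1]. For larger $n$ the answer differs from the expected one.

**Corollary C.**

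1. *All weakly irreducible Berger subalgebras of $\mathfrak{sp}(1,n+1)$ are holonomy algebras if and only if $n\le3$. For each $n\ge4$, some algebra in [B2, Theorem 2] is not a holonomy algebra.*
2. *For every $k\ge2$, some $\mathfrak{sp}(1,n+1)$ has a subalgebra with $\mathfrak g_k=\mathfrak g_{\mathbb C}$ that is not a holonomy algebra.*
3. *Some weakly irreducible holonomy algebra in $\mathfrak p\subset\mathfrak{sp}(1,3)$ is missing from [B2, Theorem 2].*

Our construction is a form of Penrose's nonlinear graviton [Pe, HKLR], written on $S^3$ as in the harmonic space method [GIOS]. The main point is to deform the twistor space only by vector fields whose Jacobians lie in $\mathfrak g_{\mathbb C}$. Using symmetrized derivatives of curvature as free data goes back to Penrose's exact sets of fields [PR].

## 2. Curvature and its derivatives

The following lemma is standard; compare [AC].

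**Lemma 1.** *The formula $R(a\otimes h,b\otimes h')=\epsilon(h,h')\,\sigma(a,b,\cdot)$ identifies the algebraic curvature tensors of type $\mathfrak g$ with the real elements $\sigma\in\mathfrak g^{(2)}$. Hence $\mathfrak g$ is a Berger algebra if and only if $\mathfrak g_2=\mathfrak g_{\mathbb C}$.*

*Proof.* Apply the Bianchi identity to $a\otimes h$, $b\otimes h$, $c\otimes h'$ with $h,h'$ independent. The coefficient of $h'$ gives $R(a\otimes h,b\otimes h)=0$. So $R$ has the stated form, with $\sigma$ symmetric in $a,b$. The coefficient of $h$ gives $\sigma(b,c,a)=\sigma(c,a,b)$, so $\sigma$ is totally symmetric. The converse holds because the cyclic sum of $\epsilon(h,h')h''$ vanishes. ∎

Consider a torsion-free connection on a frame subbundle $\mathcal B$ with structure algebra $\mathfrak g$. Its curvature is a function $\sigma:\mathcal B\to\mathfrak g^{(2)}$. Write $\nabla_v$, for $v\in E\otimes H$, for the complexified standard horizontal vector fields. Up to sign, $[\nabla_v,\nabla_w]$ is the vertical field given by $R(v,w)$. Thus for fixed $h$ the fields $\nabla_{a\otimes h}$ commute.

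The second Bianchi identity, applied to the same three vectors as above, gives
$$\nabla_{a\otimes h}\sigma(b,c,\cdot)=\nabla_{b\otimes h}\sigma(a,c,\cdot).\tag{2}$$
Consequently
$$\sigma_k(h)(a_1,\dots,a_{k-2},b,c,\cdot):=\nabla_{a_1\otimes h}\cdots\nabla_{a_{k-2}\otimes h}\,\sigma(b,c,\cdot)$$
defines an element $\sigma_k(h)\in\mathfrak g^{(k)}$. It is a homogeneous polynomial of degree $k-2$ in $h$, so it has $k-1$ coefficients. At each frame, $(\sigma_2,\dots,\sigma_K)$ is a real element of
$$\mathcal J_K=\bigoplus_{k=2}^K\mathfrak g^{(k)}\otimes S^{k-2}H^*,$$
and its coefficients form a datum. Their values lie in the holonomy algebra at that frame, as one sees by restricting to the holonomy bundle.

## 3. Connections with prescribed curvature jets

**Theorem 2.** *Let $\mathfrak g\subset\mathfrak{gl}(E)^j$ be any subalgebra and let $s\in\mathcal J_K$ be real. Near $0\in V$ there are a real-analytic coframe $\theta$ and a $\mathfrak g$-valued real-analytic 1-form $\Gamma$ such that $d\theta+\Gamma\wedge\theta=0$ and $(\sigma_2,\dots,\sigma_K)=s$ at the origin.*

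*If $\mathfrak g$ consists of nilpotent endomorphisms, then $\theta$ and $\Gamma$ can be taken polynomial, defining a geodesically complete connection on $V$.*

*Proof.* **Step 1: function spaces.** On the unit sphere $S^3\subset H$ let
$$D=u_2\,\partial_{\bar u_1}-u_1\,\partial_{\bar u_2},\qquad\text{so that}\qquad Du=0,\quad D\hat u=u.$$
This is a complex combination of Killing fields, so $\int Df\,du=0$ for the invariant probability measure $du$.

Say that $f$ has weight $w$ if $f(\lambda u)=\lambda^wf(u)$ for $|\lambda|=1$. Let $\mathcal A^r_w$ be the space of such functions of Sobolev class $H^r$. Multiplication is continuous for $r\ge2$. The map $D:\mathcal A^3_w\to\mathcal A^2_{w+2}$ is the $\bar\partial$-operator of $\mathcal O(w)$ on $\mathbb{CP}^1$. For $w=-1,0,1$ it is therefore surjective, and its kernel is respectively zero, the constants, and the linear functions. It is an isomorphism on the $L^2$-orthogonal complement $\mathcal A'_w$ of its kernel.

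Regard $x\in E\otimes H$ as a linear function of $u$ by $(a\otimes h)(u)=\epsilon(u,h)a$. On tensor-valued functions put $(\tau f)(u)=j^{-1}f(ju)$. This operation preserves the spaces above. It commutes with $D$, as one checks on the coordinate functions. Its fixed points in $E\otimes H$ form $V$.

**Step 2: two equations.** For $s=(s_k)\in\mathcal J_K$ and $z\in E$ put
$$X(u,z)=\sum_{k=2}^K\frac1{(k+1)!}\,s_k(\hat u)(z,\dots,z).$$
Primes on $X$ denote derivatives in $z$, and we suppress the argument $u$. Then $X'\in\mathfrak g_{\mathbb C}$ and $X''\in\mathfrak g^{(1)}$. If $z$ is a function of weight 1, then $X(z)$, $X'(z)$, $X''(z)$ have weights $3,2,1$.

For $(s,x)$ near zero, the implicit function theorem gives unique small solutions of
$$Dz=X(z),\qquad z\in x+\mathcal A'_1\otimes E,$$
$$(Dg)g^{-1}=X'(z),\qquad g=e^\xi,\quad\xi\in\mathcal A'_0\otimes\mathfrak g_{\mathbb C}.$$
Indeed, $(Dg)g^{-1}=\frac{e^{\operatorname{ad}\xi}-1}{\operatorname{ad}\xi}D\xi$ takes values in $\mathfrak g_{\mathbb C}$, and both equations have linearization $D$ at zero. The solutions are holomorphic in $(s,x)$. From now on $s$ and $x$ are real. By uniqueness, $z$ and $\xi$ are then $\tau$-invariant.

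**Step 3: the connection.** Let $d$ be the exterior derivative in $x\in V$, and put
$$\theta(u)=g^{-1}dz,\qquad B=g^{-1}dg.$$
Since $D(dz)=X'(z)\,dz$, we have $D\theta(u)=0$. So $\theta(u)$ is linear in $u$. Being $\tau$-invariant, it defines a $V$-valued 1-form $\theta$. For $s=0$ we have $\theta=dx$, so $\theta$ is a coframe for small $(s,x)$.

Direct differentiation gives
$$d\theta(u)+B\wedge\theta(u)=0,\qquad DB=g^{-1}\,d(X'(z))\,g=T(\theta(u),\cdot),$$
where $T(a,b)=g^{-1}X''(z)(ga,gb)$. The function $T$ has weight 1. It takes values in $\mathfrak g^{(1)}$, because $\exp\mathfrak g_{\mathbb C}$ preserves that space. Let $\gamma\in\mathcal A^3_{-1}\otimes\mathfrak g^{(1)}$ be the unique solution of $D\gamma=T$, and set
$$\Gamma=B-\gamma(\theta(u),\cdot).$$
Then $\Gamma$ has weight 0 and $D\Gamma=0$, so it is independent of $u$. It is $\tau$-invariant, hence $\mathfrak g$-valued. Since $\gamma$ is symmetric, $\gamma(\theta(u),\cdot)\wedge\theta(u)=0$. Therefore $d\theta+\Gamma\wedge\theta=0$.

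**Step 4: the jets.** Let $\Phi(s)=(\sigma_2,\dots,\sigma_K)$, evaluated at $x=0$ in the frame $\theta$. Then $\Phi(0)=0$. We compute $d\Phi_0$, writing a dot for the derivative at zero in the direction $s$.

At $s=0$ we have $z=x(u)$, $g=1$ and $\gamma=0$. Hence $D\dot\gamma=X''(x(u))$ and $\dot\Gamma=d\dot\xi-\dot\gamma(dx(u),\cdot)$. It follows that
$$\dot R(v,w)=-(\partial_v\dot\gamma)(w(u),\cdot)+(\partial_w\dot\gamma)(v(u),\cdot).$$
Taking $v=a\otimes u$ and $w=b\otimes\hat u$ gives $\dot\sigma(a,\cdot,\cdot)=-\partial_{a\otimes u}\dot\gamma$ for every $u$. On the other hand,
$$D(\partial_{a\otimes\hat u}\dot\gamma)=\partial_{a\otimes u}\dot\gamma+X'''(x(u))(a,\cdot,\cdot).$$
Integrating over $S^3$ yields $\dot\sigma(x)=\int X'''(x(u))\,du$.

To first order in $s$, covariant derivatives of $\sigma$ are ordinary derivatives. Thus at $x=0$
$$\dot\sigma_k(h)=\int\epsilon(u,h)^{k-2}s_k(\hat u)\,du=\frac{s_k(h)}{k-1}.$$
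The last equality follows from Schur's lemma for $\mathrm{SU}(2)$ and $\int|u_1|^{2k-4}du=1/(k-1)$.

So $d\Phi_0$ is invertible, and all sufficiently small real elements of $\mathcal J_K$ are attained. Replacing $\theta$ by $c^{-1}\theta$ multiplies $\sigma_k$ by $c^k$. Hence all real elements are attained.

**Step 5: the nilpotent case.** By Engel's theorem there is a $j$-stable splitting $E=\bigoplus E_i$ with $\mathfrak gE_i\subset\bigoplus_{t>i}E_t$. Call an $E$-valued expression *triangular* if its $i$-th component is a polynomial in the components of index less than $i$ of its vector arguments.

The field $X$ is triangular. Solving the first equation of Step 2 component by component shows that $z-x$ is triangular in $x$. The second equation reads $D\xi=\frac{\operatorname{ad}\xi}{e^{\operatorname{ad}\xi}-1}X'(z)$. By nilpotency it is solved by finitely many iterations, and $\xi(x)a$ is triangular in $(x,a)$.

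By the formulas of Step 3, $\theta-dx$ and $\Gamma a$ are triangular in $(x,dx,a)$. So $\theta$ is a coframe on all of $V$. The geodesic equations are $\theta(dx/dt)=y$ and $dy/dt=-\Gamma(dx/dt)y$. They are solved component by component by integrating polynomials, so geodesics exist for all time. ∎

## 4. Proof of Theorem A

**Lemma 3.** *For $K\ge2$, the space $\mathfrak g_K$ is an ideal of $\mathfrak g_{\mathbb C}$, and $\mathfrak g_2/\mathfrak g_K$ is nilpotent.*

*Proof.* The polynomial vector fields on $E$ with Jacobian in $\mathfrak g_{\mathbb C}$ form a graded Lie algebra
$$\mathcal L=E\oplus\mathfrak g_{\mathbb C}\oplus\mathfrak g^{(1)}\oplus\cdots,$$
with $E$ in degree $-1$. The subspace $\mathcal L_{\ge K}$ is stable under $\mathcal L_{\ge0}$. By the Poincaré–Birkhoff–Witt theorem, $\mathcal I=\sum_{i\ge0}(\operatorname{ad}E)^i\mathcal L_{\ge K}$ is therefore an ideal. Its part of degree zero is $\mathfrak g_K$.

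The quotient $\mathfrak q=\mathcal L/\mathcal I$ is finite-dimensional and graded. The Killing form of $\mathfrak q/\operatorname{rad}\mathfrak q$ pairs degree 2 with degree $-2$, which is zero. So $\mathfrak q_2\subset\operatorname{rad}\mathfrak q$.

Every derivation maps the radical into the nilradical [Ja, Ch. III, Theorem 7]. Applying this to the grading derivation shows that $\mathfrak q_2$ lies in the nilradical. Hence so does $[E,[E,\mathfrak q_2]]=\mathfrak g_2/\mathfrak g_K$. ∎

**(3) implies (2).** Choose $K$ larger than $\dim\mathfrak g+1$ and than all orders in the given datum. Add at most $K-1$ elements of $\mathfrak g^{(K)}$ whose values span $\mathfrak g_K$. By Lemmas 1 and 3, $\mathfrak g_{\mathbb C}/\mathfrak g_K$ is nilpotent. It is therefore generated by any set spanning its abelianization. So the values of the enlarged datum generate $\mathfrak g_{\mathbb C}$.

**(2) implies (1).** Consider the set of $s\in\mathcal J_K$ such that the values of the coefficients of $s$ generate $\mathfrak g_{\mathbb C}$. It is Zariski open, and nonempty for some $K$. It therefore contains a real point. Apply Theorem 2 to that point. The holonomy algebra lies in $\mathfrak g$, and its complexification contains the values of $s$. So it equals $\mathfrak g$. This also proves the assertions on analyticity and completeness.

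**(1) implies (3).** We know that $\mathfrak g$ is a Berger algebra. We may assume $r=\dim\mathfrak g/[\mathfrak g,\mathfrak g]\ge1$, and we put $K=r+1$. Let $\mathcal B$ be the holonomy bundle through a frame $b_0$. Form a datum from

- the coefficients of $\sigma_k(b_0)$ for $2\le k<K$;
- at most $r=K-1$ elements of $\mathfrak g^{(K)}$ whose values span the image of $\mathfrak g_K$ in the abelianization.

Let $\chi$ be a linear form on $\mathfrak g_{\mathbb C}$ that kills all commutators and all values of this datum. We must show that $\chi=0$.

Put $F(a,b)=\chi(\sigma(a,b,\cdot))$, and define $\chi\sigma_k$ in the same way. Since $\chi$ kills commutators, $F:\mathcal B\to S^2E^*$ is $\mathfrak g$-equivariant. Consider
$$\nabla_{a_1\otimes h_1}\cdots\nabla_{a_t\otimes h_t}F(b,c)$$
modulo linear combinations, with smooth coefficients, of derivatives of $F$ of order less than $t$. By the Ricci identity it is symmetric in the pairs $(a_i,h_i)$. By (2) it is symmetric in $a_t,b,c$. Hence it is symmetric in all its $E$-arguments, and therefore also in the $h_i$. So it is the polarization of $\chi\sigma_{t+2}$.

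By induction, every derivative of $F$ of order $t$ is a linear combination, with smooth coefficients, of the components of $\chi\sigma_2,\dots,\chi\sigma_{t+2}$.

Now $\chi$ kills $\mathfrak g_K$, so $\chi\sigma_K$ vanishes identically. Thus $(\chi\sigma_2,\dots,\chi\sigma_{K-1})$ satisfies a homogeneous linear ordinary differential equation along every horizontal curve. It vanishes at $b_0$, hence on all of $\mathcal B$. So $F=0$, and the Ambrose–Singer theorem gives $\chi=0$. ∎

## 5. Berger algebras of index 4

Now $j^2=-1$, and $E$ carries a symplectic form $\omega$ such that $\omega(a,jb)$ is Hermitian of signature $(2,2n+2)$. As a real representation, $V\cong E$.

Identify $\mathfrak{sp}(E)$ with the quadratic polynomials $S^2E$ under the Poisson bracket. Then $\mathfrak g^{(k)}$ consists of the $f\in S^{k+2}E$ whose $k$-th partial derivatives lie in $\mathfrak g_{\mathbb C}$. These derivatives are the values of $f$.

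Write $E=P\oplus W\oplus Q$, where $P,Q$ are dual isotropic quaternionic lines and $W=\mathbb H^n$. Choose complex bases $p_1,p_2=jp_1$ of $P$ and $q_1,q_2=jq_1$ of $Q$, dual under $\omega$. Then
$$\mathfrak p_{\mathbb C}=PQ\oplus S^2W\oplus PW\oplus S^2P.$$
The vector $v\in\mathbb H^n\subset\mathfrak p$ corresponds to $p_1v+p_2\,jv$, and $\mathbb H\subset\mathfrak p$ is the algebra of real elements of $\operatorname{End}P\cong PQ$. The three special algebras for $n=0$ have complexifications
$$S^2\langle p_1,q_1\rangle\oplus S^2\langle p_2,q_2\rangle,\qquad\mathfrak b_{\mathbb C}=\langle p_1^2,p_1q_1,p_2^2,p_2q_2\rangle,\qquad\mathfrak u_{\mathbb C}=\langle p_1^2,p_2^2\rangle.$$

**Proposition 4.** *Every weakly irreducible Berger algebra $\mathfrak g\subset\mathfrak{sp}(1,n+1)$ is conjugate to one listed in Theorem B, with the condition in (d) weakened to $\mathbb HL=\mathbb H^l$.*

*Proof.* **Step 1: reduction to $\mathfrak p$.** Suppose $\mathfrak g$ preserves no isotropic quaternionic line. Then it preserves no proper nonzero quaternionic subspace. So $E=F+jF$ for an irreducible complex submodule $F$.

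Suppose $F=E$. An irreducible complex linear Lie algebra with nonzero second prolongation is $\mathfrak{gl}$, $\mathfrak{sl}$, $\mathfrak{csp}$ or $\mathfrak{sp}$ (Cartan; see [KN]). So $\mathfrak g=\mathfrak{sp}(1,n+1)$.

Otherwise $E=F\oplus jF$. Every $T\in\mathfrak g^{(2)}$ satisfies $T(F,jF,E)\subset F\cap jF=0$. Hence $\mathfrak g_{\mathbb C}=\mathfrak g'\oplus j\mathfrak g'j^{-1}$, with $\mathfrak g'F=F$ and $\mathfrak g'(jF)=0$. It follows that $\omega(F,jF)=0$. Thus $F$ is symplectic, and isotropic for the Hermitian form. Since $\dim F=n+2$, we get $n=0$ and $\mathfrak g'=\mathfrak{sl}(F)$. So $\mathfrak g=\mathfrak{sl}(2,\mathbb C)$.

From now on $\mathfrak g\subset\mathfrak p$.

**Step 2: a normal form.** Let $\mathfrak k$ and $\mathfrak a$ be the projections of $\mathfrak g$ to $\mathbb H\oplus\mathfrak{sp}(n)$ and to $\mathbb H$. The projection of $\mathfrak g\cap(\mathbb H^n\oplus\operatorname{Im}\mathbb H)$ to $\mathbb H^n$ is $\mathfrak k$-invariant. Write it as $W_1\oplus N$, where $W_1=\mathbb H^m$ is its largest quaternionic subspace and $N\subset W_2:=W_1^\perp=\mathbb H^l$.

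For $(a,A)\in\mathfrak k$, the space $AW_1$ is quaternionic and lies in $W_1\oplus N$. So $\mathfrak k\subset\mathbb H\oplus\mathfrak{sp}(m)\oplus\mathfrak{sp}(l)$. Let $M=N^\perp\subset W_2$. Since $N$ contains no quaternionic line, $\mathbb HM=W_2$.

Modulo $\operatorname{Im}\mathbb H$ we have $\mathfrak g=\{\xi+\psi(\xi)\}\oplus W_1\oplus N$ for a cocycle $\psi:\mathfrak k\to M$. The algebra $\mathfrak k$ is reductive and acts completely reducibly. Its first cohomology in each nontrivial irreducible module vanishes. After conjugating by an element of $\exp M$, we may therefore assume that $\psi$ takes values in the $\mathfrak k$-fixed vectors and kills $[\mathfrak k,\mathfrak k]$.

Put $L=N\oplus\psi(\mathfrak k)$. The orthogonal complement of $\mathbb HL$ in $W_2$ is a nondegenerate $\mathfrak g$-invariant subspace of $E$. Hence $\mathbb HL=W_2$.

**Step 3: the quartics.** The elements of $\mathfrak g_{\mathbb C}$ have no terms in $S^2Q$, $QW$ or $W_1W_2$. So every $f\in\mathfrak g^{(2)}$ has the form
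$$f=f_Q+f_0+f_1+\dots+f_4,$$
with $f_Q\in S^3P\cdot Q$, $f_0\in S^4(P\oplus W_1)$, and $f_i\in S^{4-i}P\cdot S^iW_2$ for $i\ge1$.

Let $\mathfrak h$ be the image of $\mathfrak k\cap\mathfrak{sp}(n)$ in $\mathfrak{sp}(l)$. We claim that $\mathfrak h^{(1)}=0$. Let $T\in\mathfrak h^{(1)}$, let $F\subset W_2$ be an irreducible complex $\mathfrak h$-submodule, and let $x\in F$. Then $T(x,\cdot)\in\mathfrak h_{\mathbb C}$ kills $F^\perp$, since $T(F,F^\perp)\subset F\cap F^\perp$. It therefore also kills $F$, provided that $F^\perp$ contains a copy of $F$ or of $F^*$.

Suppose $F^\perp$ contains neither. Since $jF\cong F^*$, we have $jF=F$. So $F$ is a nontrivial irreducible real module that does not occur in $F^\perp$. As $F\not\subset N$, it is orthogonal to $N$. It is also orthogonal to the fixed vectors $\psi(\mathfrak k)$. This contradicts $\mathbb HL=W_2$ and proves the claim.

The first derivatives of $f_4$, and those of $f_3$ in the $P$-variables, belong to $\mathfrak h^{(1)}$. Thus $f_3=f_4=0$.

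Let $f$ be real. Identify $S^2P$ with $\mathfrak{sl}(P)$ by a real area form, and let $I_1,I_2,I_3\in\mathfrak{sl}(P)$ be the imaginary units of $\mathbb H$. Write the Hessian of $f_Q+f_2$ in the $P$-variables as
$$\sum_{r=1}^3I_r\otimes(c_r,A_r),\qquad c_r\in\mathbb H,\quad A_r\in\mathfrak{sp}(l).$$
By the Berger condition, as $f$ varies the pairs $(c_r,A_r)$ span the image $\bar{\mathfrak k}$ of $\mathfrak k$ in $\mathbb H\oplus\mathfrak{sp}(l)$. They satisfy
$$\sum_rI_rc_r=0,\tag{3}$$
$$\Theta:=\sum_rI_r\otimes A_r\quad\text{kills }M_{\mathbb C}\subset P\otimes W_2.\tag{4}$$
It suffices to check (3) for $f_Q=p^3q$. There the Hessian is a multiple of $p^2\otimes pq$, and $p^2$ kills the image $\mathbb Cp$ of $pq$. For (4), the image of $\Theta$ is spanned by the mixed derivatives $\partial_p\partial_wf_2$, which lie in $N_{\mathbb C}$. Since $\Theta$ is Hermitian, it kills $M_{\mathbb C}$.

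By (3), $\dim\mathfrak a\ne1$. After conjugation, $\mathfrak a$ is therefore $0$, $\mathbb C$, $\mathfrak{sp}(1)$ or $\mathbb H$.

**Step 4: the action on $W_2$.** Write $\bar{\mathfrak k}=\mathfrak s\oplus\mathfrak s'\oplus\mathfrak z$ as a sum of ideals. Here $\mathfrak z$ is the centre, $\mathfrak s'\subset\mathfrak{sp}(l)$ is semisimple, and $\mathfrak s$ maps isomorphically onto $[\mathfrak a,\mathfrak a]$.

Let $F\subset W_2$ be a complex subspace that is irreducible under the $\mathfrak{sp}(l)$-components of $\bar{\mathfrak k}$. Then $F=F_1\otimes S^dP$, where $\mathfrak s'$ acts irreducibly on $F_1$, $\mathfrak z$ acts by scalars, and $\mathfrak s$ acts on $S^dP$ by the standard representation $\rho$. If $\mathfrak s=0$, take $d=0$.

Write $\operatorname{Im}c_r=\sum_tc_{rt}I_t$. On $P\otimes F$ we have $\Theta=\Theta'+\Theta''$, where
$$\Theta'=\sum_rI_r\otimes B_r,\qquad\Theta''=\sum_{r,t}c_{rt}\,I_r\otimes\rho(I_t),$$
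and the $B_r$ are skew-Hermitian on $F_1$. The projection of $M_{\mathbb C}$ to $P\otimes F$ is a $\bar{\mathfrak k}$-submodule killed by $\Theta$. It is nonzero because $\mathbb HM=W_2$. So it equals $F_1\otimes M'$ for some $0\ne M'\subset P\otimes S^dP$.

We show that $\Theta''$ kills $M'$. This is trivial for $d=0$. For $d\ge1$, take the normalized trace over $F_1$. It shows that $\sum\chi_rI_r\otimes1+\Theta''$ kills $M'$, for some purely imaginary scalars $\chi_r$. Now $M'$ is an $\mathfrak s$-submodule of $P\otimes S^dP=S^{d+1}P\oplus S^{d-1}P$, so it is $j$-stable. The map $j$ commutes with $\Theta''$ and anticommutes with the other term. Thus $\Theta''M'=0$.

It follows that $\Theta'$, as an operator on $P\otimes F_1$, kills $p\otimes F_1$ for some unit vector $p$. Write $\Theta'$ as a $2\times2$ block matrix in a unitary basis of $P$ containing $p$. Being Hermitian, it has at most one nonzero block, which is diagonal. The diagonal blocks sum to zero because the $I_r$ are traceless. So $B_r=0$ for every $f$. Hence $F=S^dP$, and $A|_F=\rho(\operatorname{Im}a)$ for all $(a,A)\in\bar{\mathfrak k}$.

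Suppose $d\ge1$, so that $\mathfrak a\supset\mathfrak{sp}(1)$. The algebra $\mathfrak g$ acts on the components $f_Q$ through $\mathfrak a$. Hence the matrices $(c_{rt})$ form a nonzero $\mathrm{SO}(3)$-module $\mathcal C$. By (3) they are traceless, and $(c_{rt})$ is symmetric if and only if all $\operatorname{Re}c_r$ vanish.

The skew matrices give the operators $\Theta''=[\Omega,I\otimes1]$, where $I\in\mathfrak{sp}(1)$ and $\Omega=\sum I_r\otimes\rho(I_r)$. The eigenspaces of $\Omega$ are $S^{d\pm1}P$. If all these commutators killed one eigenspace, it would be invariant under both factors of $\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$, which is impossible. So $\mathcal C$ is the space of traceless symmetric matrices, and $\mathfrak a=\mathfrak{sp}(1)$.

Complexifying, we see that $Y\otimes\rho(Y)$ kills $M'$, where $Y\in\mathfrak{sl}(P)$ is the raising operator. In weight bases, the lowest weight vectors of $S^{d+1}P$ and $S^{d-1}P$ are
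$$p_-\otimes w_{-d}\qquad\text{and}\qquad p_+\otimes w_{-d}+\kappa\,p_-\otimes w_{2-d}\quad(\kappa\ne0).$$
The operator $Y\otimes\rho(Y)$ does not kill the first, and it kills the second only if $d=1$.

We conclude that *either $F$ is trivial, or $\mathfrak a=\mathfrak{sp}(1)$, $F\cong P$, and $M'$ is the trivial summand of $P\otimes P$.*

**Step 5: the four types.** If $\mathfrak a$ is $0$ or $\mathbb C$, Step 4 gives $\mathfrak k\subset\mathfrak a\oplus\mathfrak{sp}(m)$. For $\mathfrak a=0$ we have the data of type (d). For $\mathfrak a=\mathbb C$ there are no nonzero fixed vectors in $W_2$, so $\psi=0$. Moreover $iN=N$, $N\cap jN=0$ and $N+jN=W_2$. These are the data of type (b).

Let $\mathfrak a\supset\mathfrak{sp}(1)$. By Step 4, $W_2=\mathbb H^{l'}\oplus W''$, where $\mathfrak s$ acts by $v\mapsto av-va$ on the first summand and by $v\mapsto av$ on the second. These real modules have no common constituent, so $L$ splits accordingly. Since $\mathfrak sL\subset N$, the space $L\cap W''$ is a quaternionic subspace of $N$, hence zero. As $\mathbb HL=W_2$, we get $W''=0$.

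If $\mathfrak a=\mathbb H$, then also $l'=0$, which gives type (a). If $\mathfrak a=\mathfrak{sp}(1)$, then $M$ consists of $\mathfrak s$-fixed vectors by Step 4. So $M\subset\mathbb R^l$, and $\mathbb HM=W_2$ forces $M=\mathbb R^l$. This gives type (c).

**Step 6: the centre of the Heisenberg algebra.** If $\mathfrak c=\mathfrak g\cap\operatorname{Im}\mathbb H$ is all of $\operatorname{Im}\mathbb H$, we are done. Suppose it is not. Then $m=0$, since the brackets of a quaternionic line span $\operatorname{Im}\mathbb H$.

If $\mathfrak a\ne0$, the derivatives $\partial_p\partial_qf$ show that $\mathfrak c\ne0$. As $\mathfrak{sp}(1)$ is irreducible on $\operatorname{Im}\mathbb H$, it follows that $\mathfrak a$ is $0$ or $\mathbb C$. In particular $f_2=0$.

Choose the basis $p_1,p_2$ so that $\mathfrak c_{\mathbb C}\subset\langle p_1^2,p_2^2\rangle$. Every real $f\in\mathfrak g^{(2)}$ then has the form
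$$f=p_1^3y+p_2^3\,jy+f_0,\qquad y\in Q\oplus W,\quad f_0\in S^4P.$$
The elements $p_1y$ and $p_2\,jy$ span $\mathfrak g_{\mathbb C}$ modulo $S^2P$.

Suppose $n>0$. Then $N_{\mathbb C}$ contains some $p_1w\ne0$. For $\mathfrak a=0$, take $w=y$ for a suitable $f$. For $\mathfrak a=\mathbb C$, the algebra $\mathfrak a_{\mathbb C}$ contains an endomorphism with image $\mathbb Cp_1$, and we apply it to a nonzero element of $N$. The bracket of $p_1w$ with its conjugate $p_2\,jw$ is a nonzero multiple of $p_1p_2$. This contradicts the choice of basis.

So $n=0$. If $\mathfrak a=0$, then $f=\lambda p_1^4+\bar\lambda p_2^4$, and $\mathfrak g=\mathfrak u$. If $\mathfrak a=\mathbb C$, the derivatives $\partial_p\partial_qf$ give $\mathfrak c=\mathfrak u$. Conjugating by an element of $\exp\operatorname{Im}\mathbb H$, we may assume that $\mathfrak g$ contains the grading element $1\in\mathbb H$. Then $\mathfrak g=\mathfrak a\oplus\mathfrak u=\mathfrak b$. ∎

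## 6. Proof of Theorem B

The spaces of types (a)–(d) are subalgebras, because $\mathfrak k$ preserves $\mathbb H^m\oplus N$ and kills $\psi(\mathfrak k)$. In type (d) we assume for now only that $\mathbb HL=\mathbb H^l$.

### 6.1. Weak irreducibility

Each listed algebra contains the Berger algebra $\mathfrak u$ with $\mathfrak u_{\mathbb C}=\langle p_1^2,p_2^2\rangle$. Every nonzero element of $\mathfrak u$ has kernel $P\oplus W$.

Suppose $E=V'\oplus V''$ is an invariant orthogonal splitting over $\mathbb R$. By the Bianchi identity, $\mathfrak u$ is spanned by elements that each kill one of the summands. So we may assume $V''\subset P\oplus W$, and then $P\subset V'$.

Let $v\in V''$ have $W$-component $w$. An element of $\mathfrak g$ that maps $v$ into $P$ must kill $v$. Applying this to $\mathbb H^m\oplus N$ gives $w\perp\mathbb H^m+\mathbb HN$. In type (d) we can then apply it to $\xi+\psi(\xi)$ and get $w\perp\mathbb HL$. In all cases $w=0$. Hence $V''\subset P\subset V'$, and $V''=0$.

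### 6.2. All cases except (d)

We show that $\mathfrak g_k=\mathfrak g_{\mathbb C}$ for all $k$. Taking $k>\dim\mathfrak g$ then verifies condition (2) of Theorem A.

For $\mathfrak{sp}(1,n+1)$, $\mathfrak{sl}(2,\mathbb C)$ and $\mathfrak u$, the complexification is spanned by squares $e^2$, and $e^{k+2}\in\mathfrak g^{(k)}$. For $\mathfrak b$ use also $p_i^{k+1}q_i$.

Now let $\operatorname{Im}\mathbb H\subset\mathfrak g\subset\mathfrak p$. Call an element $py+A\in\mathfrak g_{\mathbb C}$ *elementary* if $0\ne p\in P$, $y\in Q\oplus W$, $A\in S^2W$, and $p\cdot A(W)\subset\mathfrak g_{\mathbb C}$. Such an element lies in every $\mathfrak g_k$, because it is a value of
$$\frac{p^{k+1}y}{k+1}+p^kA\in\mathfrak g^{(k)}.$$
Also $S^2P\subset\mathfrak g_k$. So it suffices to span $\mathfrak g_{\mathbb C}/S^2P$ by elementary elements.

In types (a) and (b) this is immediate, since $\mathfrak a_{\mathbb C}$, $N_{\mathbb C}$ and $PW_1$ are spanned by products $py$.

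In type (c), write $W_2=P\otimes\mathbb C^l$. Besides $PW_1$ there are three contributions.

- The space $N_{\mathbb C}$ is spanned by the products $p\cdot(p\otimes e)$.
- The algebra $\Delta_{\mathbb C}$ is spanned by nilpotent elements $pq+A$ with $A(W_2)=p\otimes\mathbb C^l$. Their lifts to $[\mathfrak k,\mathfrak k]_{\mathbb C}$ are elementary.
- For $A\in\mathfrak k_{\mathbb C}\cap S^2W_1$ we have $\psi(A)\equiv p_1w$ modulo $N_{\mathbb C}$ for some $w\in W_2$. The element $p_1w+A$ is elementary.

### 6.3. Type (d)

The projection $\pi:\mathfrak g\to L$ is a homomorphism onto an abelian Lie algebra. Its complexified kernel is spanned by $S^2P$ and elementary elements, so it lies in every $\mathfrak g_k$. By Theorem A, $\mathfrak g$ is a holonomy algebra if and only if the values of some datum project onto a spanning set of $L_{\mathbb C}$. Necessity follows from condition (3). Sufficiency follows from condition (2), after adding elements of high order whose values span the kernel.

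On $L_{\mathbb C}\subset PW_2$ the pencil is $\alpha=\partial_{p_1}$, $\beta=\partial_{p_2}$. A *chain of length $k+1$* is a sequence $v_0,\dots,v_k\in L_{\mathbb C}$ with $\beta v_i=\alpha v_{i+1}$. Equivalently,
$$v_i=\partial_{p_1}^{k-i}\partial_{p_2}^i\varphi\in L_{\mathbb C}\qquad\text{for some }\varphi\in S^{k+1}P\cdot W_2.$$

Every $f\in\mathfrak g^{(k)}$ lies in $S^{k+2}(P\oplus W_1)\oplus S^{k+1}P\cdot W_2$. Its second component $\varphi$ defines a chain whose terms span the projected values of $f$.

Every chain arises in this way. Choose a linear map $\phi:L\to\mathfrak k$ with $\phi(v)+v\in\mathfrak g$. Add to $\varphi$ the element of $S^kP\cdot\mathfrak k_{\mathbb C}$ whose $k$-th derivatives in the $P$-variables are the $\phi(v_i)$. All other $k$-th derivatives of the sum lie in $PW_1\oplus S^2P$, so the sum belongs to $\mathfrak g^{(k)}$.

Chains split according to the Kronecker decomposition. In $K_d$ they are the sequences $(v,tv,\dots,t^kv)$ with $\deg v<d-k$. These span the block if $d>k$, and they vanish otherwise. On the remainder, a change of basis of $P$ makes $\alpha$ surjective, so chains of any given length span the remainder. Hence
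$$\mathfrak g_k=\mathfrak g_{\mathbb C}\iff\mu_1=\dots=\mu_k=0.\tag{5}$$
With $k=2$ this proves the statement on Berger algebras in Theorem B.

The next lemma completes the proof. It is an instance of the weighted dominance criterion for Kronecker modules (see [SS]); we give a direct argument.

**Lemma 5.** *The space $L_{\mathbb C}$ is spanned by a finite family of chains, with at most $k-1$ of length $k+1$ for each $k\ge2$, if and only if the inequalities (1) hold.*

*Proof.* Suppose such a family exists. Project it to the sum of the blocks $K_s$ with $s\le d$. Chains of length greater than $d$ project to zero. Therefore
$$\sum_{s\le d}s\mu_s\le\sum_{k=2}^{d-1}(k-1)(k+1)=\frac{(d-1)(d-2)(2d+3)}6.$$

Conversely, assume (1). Long chains take care of the remainder, so we consider only the blocks $K_d$. Write their monomial bases in one row, with the blocks ordered by nondecreasing size and each basis ordered by increasing degree. Cover the row from the left by consecutive intervals of lengths $3,4,4,5,5,5,\dots$.

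By (1), an interval that meets a block of size $d$ has length at most $d$. So each interval runs past the end of at most one block. Assign a chain to each interval of length $a$ as follows.

- If the interval lies inside a block, take the monomials it covers.
- If it runs past the end of a block, take the last $a$ monomials of that block. Add to them, term by term, the first $a$ monomials of the next block, if there is one.

In the second case the interval covers the last $c<a$ monomials of the first block. Call these the *tail* of that block.

Let $\lambda$ be a linear form that kills all these chains. Moving from left to right, we see that $\lambda$ kills every monomial outside the tails. Indeed, suppose this holds in a block with a tail of length $c$. The first $a-c$ terms of the corresponding chain then show that $\lambda$ kills the first $a-c$ monomials of the next block. The other monomials of that block lie in intervals inside it, or in its tail.

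Now move from right to left. The tail of the last block belongs to a chain inside that block, so $\lambda$ kills it. Once $\lambda$ kills a block, it kills the tail of the preceding one. Thus $\lambda=0$. ∎

This proves Theorem B.

**Remark.** The argument with elementary elements does not use positivity of $W$. For every subalgebra $\mathfrak h\subset\mathfrak{sp}(p,q)$, it shows that $\mathfrak h\ltimes(\mathbb H^{p,q}\oplus\operatorname{Im}\mathbb H)\subset\mathfrak{sp}(p+1,q+1)$ is a holonomy algebra. A list in all signatures would therefore contain a list of all subalgebras of every $\mathfrak{sp}(p,q)$. This is why the general answer takes the form of a criterion.

## 7. Proof of Corollary C

**Part 1.** If $L$ has at most one block $K_d$, and $d\ge3$ for that block, then $L$ is admissible. So a weakly irreducible Berger algebra that is not a holonomy algebra has at least two blocks with $d\ge3$. This forces $2l\ge8$, hence $n\ge4$.

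Let $L_3=\operatorname{span}_{\mathbb R}\{e_1,e_2,v\}\subset\mathbb H^2$, where $v=ie_1+je_2$. Its complexification has as a basis the chain
$$v\otimes1+e_1\otimes i,\qquad-e_2\otimes1,\qquad-v\otimes1+e_1\otimes i.$$
Since $\mathbb HL_3=\mathbb H^2$, its pencil is $K_3$. For $n\ge4$, the algebra
$$\mathbb H^{n-4}\oplus L_3\oplus L_3\oplus\operatorname{Im}\mathbb H\subset\mathfrak{sp}(1,n+1)$$
is of type II in [B2, Theorem 2]. It violates (1) at $d=3$, since $6>3$. By §6.3 it is not a holonomy algebra.

**Part 2.** Take an odd $d>k$, so that $S^dP$ is a quaternionic vector space. Let $L_d$ be the space of real elements of the summand $S^{d-1}P\subset P\otimes S^dP$. Its pencil consists of multiplication by $p_2$ and by $-p_1$, so it is $K_d$. By (5), the algebra $L_d^{\oplus\nu}\oplus\operatorname{Im}\mathbb H$ satisfies $\mathfrak g_k=\mathfrak g_{\mathbb C}$. It violates (1) for large $\nu$.

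**Part 3.** Let $W=S^3P\cong\mathbb H^2$, and let $L$ be the space of real elements of $S^4P\subset P\otimes W$. Every nonzero combination of $\alpha$ and $\beta$ is a directional derivative $S^4P\to S^3P$, hence surjective. So all $\mu_d$ vanish. Thus $L\oplus\operatorname{Im}\mathbb H$ is an 8-dimensional holonomy algebra consisting of nilpotent endomorphisms.

The only 8-dimensional algebras of nilpotent endomorphisms in [B2, Theorem 2] with $n=2$ have $L=(\operatorname{Im}\mathbb H)e_1\oplus\mathbb Ce_2$. For these, $\alpha$ has rank 3.

To distinguish the representations, take $v\in V_{\mathbb C}\setminus\mathfrak g_{\mathbb C}V_{\mathbb C}$, and consider the dimension of $\mathfrak g_{\mathbb C}v$ modulo the common kernel $P\otimes H$ of $\mathfrak g$. For our algebra it is always at least 4. For those of [B2] it equals 3 for some $v$. So the algebras are not conjugate, even in $\mathrm{GL}(V)$. ∎
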